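\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the GL(3) converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show by elementary Fourier analysis that a Hecke sequence satisfying the Ramanujan bound and the $\GL(3)$ Voronoi formula comes from a Maa{\ss} cusp form. The archimedean part of the argument consists of two changes of variables in Jacquet's integral.
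\end{abstract}

\maketitle

\section{Introduction}

\subsection{Converse theorems}

Hecke \cite{He} and Weil \cite{We} showed that modular forms can be recognized from the functional equations of their Dirichlet series. The corresponding result for $\GL(3)$ is due to Jacquet, Piatetski-Shapiro and Shalika \cite[Theorem 13.6]{JPSS}, and it rests on their local theory of generic representations. Miller and Schmid \cite[Theorem 7.10]{MS} gave a second proof, based on automorphic distributions and on the theory of distributions vanishing to infinite order developed in \cite{MS2}. A third proof, by Goldfeld and Thillainadesan \cite[Theorem 7.1.3]{Go}, uses the explicit evaluation of double Mellin transforms of the Whittaker function. More recently, Blomer and Leung \cite[Theorem 1.1]{BL} obtained the following version from the Kuznetsov formula, in the spirit of ``beyond endoscopy''.

\begin{thm}\label{thm1}
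Assume that the Hecke relations, the Ramanujan conjecture and the Voronoi formula with parameter $\mu$ hold for the numbers $B(m,n)$, $m,n\in\N$. Then there is a Maa{\ss} cusp form for $\SL_3(\Z)$ with Langlands parameter $-\mu$ and Fourier coefficients $B(m,n)$.
\end{thm}

The hypotheses are those of \cite{BL}. The first two say that $B$ is multiplicative, that $B(p^k,p^\ell)$ is the Schur polynomial of the partition $(k+\ell,k,0)$ in three numbers $\alpha_p,\beta_p,\gamma_p$ of modulus $1$ and product $1$, and that $\mu\in(i\R)^3$. We always have $\mu_1+\mu_2+\mu_3=0$. The Voronoi formula states that for $m,q\in\N$, $(a,q)=1$ and $V\in C_c^\infty(\R^+)$ one has
\begin{equation}\label{voronoi}
\sum_{n=1}^\infty B(m,n)e\Big(\frac{an}{q}\Big)V(n)
=q\sum_\pm\sum_{n_0\mid mq}\sum_{n=1}^\infty\frac{B(n,n_0)}{n_0n}
S\Big(m\bar a,\pm n;\frac{mq}{n_0}\Big)V_\pm\Big(\frac{n_0^2n}{mq^3}\Big).
\end{equation}
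Here $e(x)=e^{2\pi ix}$, $S$ is the Kloosterman sum, and with $\tilde V(s)=\int_0^\infty V(x)x^{s-1}\dd x$ and any $\sigma\geq0$,
\begin{gather*}
V_\pm(y)=\int_{(\sigma)}y^{-s}\mathcal G^\pm(s+1)\tilde V(-s)\frac{\mathrm ds}{2\pi i},\\
\mathcal G^\pm(s)=4(2\pi)^{-3s}\prod_{j=1}^3\Gamma(s+\mu_j)
\Big(\prod_{j=1}^3\cos\frac{\pi(s+\mu_j)}2\pm\frac1i\prod_{j=1}^3\sin\frac{\pi(s+\mu_j)}2\Big).
\end{gather*}

We give a proof of Theorem \ref{thm1} that needs no representation theory, no distributions, no trace formula and no formula for the Whittaker function other than its definition. As in \cite{BL}, the starting point is \eqref{voronoi}. Its equivalence with the functional equations of the Dirichlet twists is a separate matter, for which we refer to \cite{KZ}.

\subsection{The method}

On $\GL(2)$ one inserts the given sequence into a Fourier--Whittaker expansion and proves the missing symmetry by Mellin inversion. On $\GL(3)$ there are two such expansions, $F_1$ and $F_2$. Each is invariant under one maximal parabolic subgroup of $\GL_3(\Z)$, so it is enough to show $F_1=F_2$. A matrix computation identifies the Fourier coefficients of $F_1$ and $F_2$ along the last column with the two sides of \eqref{voronoi}, for certain test functions $\phi$ and $\psi$ made from the Whittaker function. This plan is that of \cite{JPSS}, and the computation reverses the derivation of the Voronoi formula in \cite{GL, IT}.

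The difficulty is to show that $\psi$ is the Voronoi transform of $\phi$, which is an instance of the archimedean local functional equation. Our observation is that this can be read off from Jacquet's integral. After one rational substitution each, the Mellin transforms of $\phi$ and $\psi$ become multiples of the \emph{same} integral over $\R^3$. The first comes with one $\GL(1)$ gamma factor and the second with the other two. The integral itself never has to be evaluated. Everything converges when $\Re\mu_1>\Re\mu_2>\Re\mu_3$, and the unitary axis is reached by continuity. Since the identity holds at every point of the group, nothing remains to be extended afterwards.

Two related ideas should be credited. Miller and Schmid \cite{MS} build the Voronoi transform from three Fourier transforms on the open Bruhat cell. Li, Liu, Su and Sun \cite{LLSS} write the zeta integrals for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ as integrals over an open orbit times $\GL(1)$ gamma factors.

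The argument uses very little of the Hecke relations and the Ramanujan conjecture. What we prove is the following.

\begin{thm}\label{thm2}
Let $\mu\in\C^3$ satisfy $\mu_1+\mu_2+\mu_3=0$ and $|\Re\mu_j|<1/2$. Assume that $B(m,n)$ grows at most polynomially, that $B(n,m)=\overline{B(m,n)}$, and that \eqref{voronoi} holds. Then the conclusion of Theorem \ref{thm1} holds.
\end{thm}

Section \ref{sec2} contains three lemmas, Section \ref{sec3} proves Theorem \ref{thm2}, and Section \ref{sec4} deduces Theorem \ref{thm1}. Blomer and Leung reach the converse theorem through an asymptotic formula, \cite[Theorem 1.2]{BL}. In Section \ref{sec5} we recover that formula as a consequence.

\section{Voronoi summation and Whittaker functions}\label{sec2}

In this section and the next we assume the hypotheses of Theorem \ref{thm2} and put $B(\pm m,\pm n)=B(m,n)$ for all signs. Since \eqref{voronoi} is symmetric in the $\mu_j$, we may assume that
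\begin{equation}\label{chamber}
\theta>\Re\mu_1\geq\Re\mu_2\geq\Re\mu_3>-\theta
\end{equation}
for a fixed $\theta<1/2$. The letters $A$ and $\varepsilon$ denote arbitrarily large and arbitrarily small positive constants.

\subsection{Gamma factors}

For $\delta\in\{0,1\}$ we write $[x]^s=\sgn(x)^\delta|x|^s$ and define
\[
G_0(s)=2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi s}2,\qquad
G_1(s)=2i(2\pi)^{-s}\Gamma(s)\sin\frac{\pi s}2,\qquad
\mathcal G_\delta(s)=\prod_{j=1}^3G_\delta(s+\mu_j).
\]
Then $\mathcal G_\delta=\mathcal G^++(-1)^\delta\mathcal G^-$ and $G_\delta(s)G_\delta(1-s)=(-1)^\delta$. For $0<\Re s<1$, $x\neq0$ and bounded intervals $J$ we have the classical formulae
\begin{equation}\label{tate}
\lim_{J\uparrow\R}\int_J[r]^{s-1}e(rx)\dd r=G_\delta(s)[x]^{-s},\qquad
\int_J[r]^{s-1}e(rx)\dd r\ll_s|x|^{-\Re s}.
\end{equation}
The bound is uniform in $J$, as one sees by rescaling to $|x|=1$ and integrating by parts in $|r|\geq1$.

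\subsection{Voronoi summation}

We call a smooth function $\phi$ on $\R^\times$ \emph{admissible} if
\[
(\xi\partial_\xi)^j\phi(\xi)\ll_{j,A}|\xi|^{1-\theta}(1+|\xi|)^{-A}\qquad(j\geq0).
\]
In this case $M_\delta\phi(s)=\int_\R\phi(\xi)[\xi]^{s-2}\dd\xi$ is holomorphic in $\Re s>\theta$ and decays rapidly in vertical strips, and
\begin{equation}\label{inversion}
\phi(\xi)=\frac12\sum_\delta\int_{(\sigma)}M_\delta\phi(s)[\xi]^{1-s}\frac{\mathrm ds}{2\pi i}\qquad(\sigma>\theta).
\end{equation}
The usual contour shift extends \eqref{voronoi} to such functions.

\begin{lemma}\label{lemV}
Let $\phi$ and $\psi$ be admissible functions with
\begin{equation}\label{pair}
M_\delta\psi(1-s)=\mathcal G_\delta(1-s)M_\delta\phi(s)\qquad(\Re s=1/2,\ \delta=0,1).
\end{equation}
Then for $m,q\in\N$ and $(d,q)=1$ we have
\begin{equation}\label{voronoi2}
\sum_{n\neq0}\frac{B(m,n)}{m|n|}e\Big(\frac{n\bar d}q\Big)\phi\Big(\frac{mn}q\Big)
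=\sum_{\substack{n_0,c\geq1\\ n_0c=mq}}\sum_{n\neq0}\frac{B(n,n_0)}{n_0|n|}S(md,n;c)\,\psi\Big(\frac n{c^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
In a right and a left half plane, respectively, define
\begin{align*}
D_a(s)&=\sum_{n\geq1}\frac{B(m,n)e(an/q)}{n^s},\\
R_a(s)&=q\sum_\pm\mathcal G^\pm(1-s)\sum_{n_0c=mq}\sum_{n\geq1}\frac{B(n,n_0)}{n_0n}S(m\bar a,\pm n;c)\Big(\frac{mn}{qc^2}\Big)^s.
\end{align*}
Fix a smooth $V$ supported in $[1,2]$ with $\tilde V(0)=1$. For $w\in\C$, $X>0$ and large $\sigma$, formula \eqref{voronoi} with the test function $x^{-w}V(x/X)$ reads
\begin{equation}\label{smooth}
\sum_{n\geq1}\frac{B(m,n)e(an/q)}{n^w}V\Big(\frac nX\Big)=\int_{(-\sigma)}R_a(s)\tilde V(s-w)X^{s-w}\frac{\mathrm ds}{2\pi i}.
\end{equation}
By Stirling's formula, $R_a$ grows polynomially on vertical lines. So for $w$ in a fixed vertical strip and $X\geq1/2$, both sides are $\ll(1+|w|)^{O(1)}X^{-1}$. For large $\Re w$, the integral of the left side against $\mathrm dX/X$ over $X\geq1/2$ is $D_a(w)$. Hence $D_a$ is entire and of polynomial growth in vertical strips. For $w=0$ the left side of \eqref{smooth} therefore equals $\int_{(-\sigma)}D_a(s)\tilde V(s)X^s\frac{\mathrm ds}{2\pi i}$. As $X$ is arbitrary, we get $D_a=R_a$.

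Let $L_\delta(s)$ and $L_\delta^*(s)$ be the left and right sides of \eqref{voronoi2} with the test function $[\,\cdot\,]^{1-s}$, initially for large $\Re s$. Then
\[
L_\delta(s)=q^{-1}(q/m)^s\big(D_{\bar d}(s)+(-1)^\delta D_{-\bar d}(s)\big)
\]
is entire and of polynomial growth in strips. The same holds for $L^*_\delta$: after opening the Kloosterman sum and using $B(n,n_0)=\overline{B(n_0,n)}$, it is a finite linear combination of functions $c^{2s}\overline{D(\bar s)}$, with $D$ of the type just treated. From $D_a=R_a$ and $S(-md,n;c)=S(md,-n;c)$ we obtain
\begin{equation}\label{fe}
L_\delta(s)=\mathcal G_\delta(1-s)L^*_\delta(1-s).
\end{equation}
Now insert \eqref{inversion} with large $\sigma$ into both sides of \eqref{voronoi2} and move the contours to $\Re s=1/2$. The two sides become
\[
\frac12\sum_\delta\int_{(1/2)}L_\delta(s)M_\delta\phi(s)\frac{\mathrm ds}{2\pi i}
\quad\text{and}\quad
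\frac12\sum_\delta\int_{(1/2)}L^*_\delta(1-s)M_\delta\psi(1-s)\frac{\mathrm ds}{2\pi i}.
\]
The integrands agree by \eqref{pair} and \eqref{fe}.
\end{proof}

\subsection{The Whittaker function}

We write
\[
u=u(x,y,z)=\begin{pmatrix}1&x&z\\&1&y\\&&1\end{pmatrix},\qquad
\mathrm du=\mathrm dx\dd y\dd z,\qquad t(\xi,\eta)=\diag(\xi,1,1/\eta).
\]
Let $N$ be the group of all $u$, and let $K=\R^\times\mathrm O(3)$. For $g\in\GL_3(\R)$ let $v(g)$ be the first row of $g$ and $v'(g)$ the last column of $g^{-1}$. Thus
\[
v(u)=(1,x,z),\qquad v'(u)=(xy-z,-y,1)^\top,\qquad v(gh)=v(g)h,\qquad v'(gh)=h^{-1}v'(g).
\]
The function
\[
I(g)=\|v(g)\|^{-1-\mu_1+\mu_2}\,\|v'(g)\|^{-1-\mu_2+\mu_3}\,|\det g|^{-\mu_2}
\]
is the usual power function with parameter $-\mu$, translated by the long Weyl element. Jacquet's Whittaker function (cf.\ \cite[Section 5.5]{Go}) is
\begin{equation}\label{jacquet}
W(g)=\int_{\R^3}I(ug)e(-x-y)\dd u.
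\end{equation}
It is right $K$-invariant and satisfies $W(ug)=e(x+y)W(g)$. Like $I$, it is an eigenfunction of the invariant differential operators with Langlands parameter $-\mu$. To say that a Maa{\ss} form $F$ has Fourier coefficients $B(m,n)$ means that
\begin{equation}\label{coeff}
\int_{[0,1]^3}F(ug)e(-nx-my)\dd u=\frac{B(m,n)}{|mn|}W(t(n,m)g)\qquad(mn\neq0).
\end{equation}

The following facts are well known, but a direct proof is short. Let $\Omega$ be the set of $\mu$ with sum zero satisfying \eqref{chamber}. Let $\Omega^\circ$ be the dense subset on which $\rho:=\min(\Re(\mu_1-\mu_2),\Re(\mu_2-\mu_3))$ is positive.

\begin{lemma}\label{lemW}
The following bounds hold locally uniformly in $\mu\in\Omega$ and $g\in\GL_3(\R)$, and they remain true if $I(ug)$ and $W(t(\xi,\eta)g)$ are replaced by any of their derivatives in $g$.

a) We have $\int_\R|I(ug)|\dd z\ll\big((1+|x|)(1+|y|)\big)^{-1-\rho+\varepsilon}$. In particular, \eqref{jacquet} converges absolutely on $\Omega^\circ$.

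b) The function $W$ and its derivatives in $g$ extend continuously to $\mu\in\Omega$. For each such $\mu$ we have $W\not\equiv0$ and
\[
W(t(\xi,\eta)g)\ll|\xi\eta|^{1-\theta}(1+|\xi|+|\eta|)^{-A}.
\]
\end{lemma}

\begin{proof}
a) Let $P\geq Q\geq1$ be the numbers $\|v(u)\|$, $\|v'(u)\|$ in decreasing order. Since $|xy|\leq|z|+|xy-z|$, we have $P\gg(1+|x|)(1+|y|)$. By homogeneity, $I(ug)$ and its derivatives in $g$ are
\[
\ll(PQ)^{-1-\rho}\leq P^{-1-\rho+\varepsilon}Q^{-1-\varepsilon}.
\]
Finally $\int_\R Q^{-1-\varepsilon}\dd z\ll1$, because $Q\gg1+\min(|z|,|xy-z|)$.

b) Put $f_g(x,y)=\int_\R I(ug)\dd z$. From the definitions,
\begin{equation}\label{equiv}
f_{u(x_0,y_0,0)g}(x,y)=f_g(x+x_0,y+y_0),\qquad
f_{t(\xi,\eta)g}(x,y)=|\xi|^{-\mu_1}|\eta|^{\mu_3}f_g(x/\xi,y/\eta).
\end{equation}
Hence $\partial_x$, $\partial_y$, $x\partial_x$ and $y\partial_y$ act on $f_g(x,y)$ as differential operators in $g$, and part a) gives
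\[
\partial_x^i\partial_y^jf_g(x,y)\ll(1+|x|)^{-1-i+\varepsilon}(1+|y|)^{-1-j+\varepsilon}.
\]
Cut $f_g$ smoothly into dyadic pieces $1+|x|\asymp X$, $1+|y|\asymp Y$. By partial integration, the Fourier transform of such a piece is $\ll(XY)^\varepsilon(1+X|\xi|)^{-A}(1+Y|\eta|)^{-A}$. For $\xi\eta\neq0$ the sum $\hat f_g(\xi,\eta)$ of these transforms converges locally uniformly in $\mu\in\Omega$ and $g$, and it is $\ll|\xi\eta|^{-\varepsilon}(1+|\xi|+|\eta|)^{-A}$. The same applies to derivatives in $g$. On $\Omega^\circ$ we have, by \eqref{equiv},
\[
W(t(\xi,\eta)g)=|\xi|^{1-\mu_1}|\eta|^{1+\mu_3}\hat f_g(\xi,\eta).
\]
This gives the extension and the bound. For $g=1$ the continuous function $f_1$ lies in $L^2(\R^2)$, and the beta integral $f_1(0,0)=\int_\R(1+z^2)^{-1-(\mu_1-\mu_3)/2}\dd z$ is non-zero. So $\hat f_1\not\equiv0$ by Plancherel's theorem.
\end{proof}

\subsection{The local identity}

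For $\xi,\eta\in\R^\times$ and $h\in\GL_3(\R)$ we define
\begin{gather*}
w_1(\xi)=\begin{pmatrix}0&-\xi&0\\1&0&0\\0&0&1\end{pmatrix},\qquad
w_2(\eta)=\begin{pmatrix}1&0&0\\0&0&1\\0&-1/\eta&0\end{pmatrix},\\
\phi_h(\xi)=W(w_1(\xi)h),\qquad
\psi_h(\eta)=\int_\R W\big(w_2(\eta)u(0,r,0)h\big)\dd r.
\end{gather*}

\begin{lemma}\label{lemL}
The functions $\phi_h$ and $\psi_h$ are admissible and satisfy \eqref{pair}.
\end{lemma}

\begin{proof}
We have $w_1(\xi)\in t(\xi,1)K$ and $w_2(\eta)u(0,r,0)\in Nt(R,\eta/R^2)K$ with $R=\sqrt{1+r^2}$. Lemma \ref{lemW}b) therefore gives
\begin{equation}\label{dom}
\phi_h(\xi)\ll\frac{|\xi|^{1-\theta}}{(1+|\xi|)^A},\qquad
W\big(w_2(\eta)u(0,r,0)h\big)\ll\frac{|\eta|^{1-\theta}}{(1+|\eta|)^A(1+|r|)^A},
\end{equation}
and the same for all derivatives in $h$. For $\lambda>0$ we have $\phi_h(\lambda\xi)=\phi_{\diag(1,\lambda,1)h}(\xi)$ and $\psi_h(\lambda\eta)=\lambda\psi_{\diag(1,1/\lambda,1)h}(\eta)$. Differentiating at $\lambda=1$ shows that both functions are admissible.

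Let $\Re s=1/2$. By \eqref{dom}, both sides of \eqref{pair} are continuous in $\mu\in\Omega$, so we may assume $\mu\in\Omega^\circ$. Then Lemma \ref{lemW}a) implies, uniformly in $r\in\R$,
\begin{equation}\label{L1}
\int_{\R^3}|I(uh)|\big(|x|^{-\nu}+|y-r|^{-\nu}\big)\dd u\ll_\nu1\qquad(0\leq\nu<1).
\end{equation}
For $u=u(x,y,z)$ with $xy\neq0$ put
\[
u_1=u\Big(-\frac\xi x,\,z-xy,\,-\frac{\xi z}x\Big),\qquad
u_2=u\Big(z,\,-\frac\eta y,\,-\eta x\Big).
\]
These substitutions are bijective outside null sets, with $\mathrm du_1=(\xi/x)^2\dd u$ and $\mathrm du_2=(\eta/y)^2\dd u$. They are chosen so that
\begin{align*}
v(u_1w_1(\xi))&=-\frac\xi x\,v(u), & v'(u_1w_1(\xi))&=v'(u),\\
v(u_2w_2(\eta))&=v(u), & v'(u_2w_2(\eta))&=\frac\eta y\,v'(u).
\end{align*}
Using them in \eqref{jacquet}, we find
\begin{align}
W(w_1(\xi)h)&=|\xi|^{1-\mu_1}\int_{\R^3}I(uh)|x|^{\mu_1-\mu_2-1}e\Big(\frac\xi x+xy-z\Big)\dd u,\label{sub1}\\
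W(w_2(\eta)h)&=|\eta|^{1+\mu_3}\int_{\R^3}I(uh)|y|^{\mu_2-\mu_3-1}e\Big(\frac\eta y-z\Big)\dd u.\label{sub2}
\end{align}

We now apply \eqref{tate} three times under the $u$-integral. Each time we first restrict the outer variable to $[-T,T]$, where Fubini's theorem applies by \eqref{L1}. The limit $T\to\infty$ is then justified by dominated convergence, using the bound in \eqref{tate} and again \eqref{L1}.

Integrating \eqref{sub1} against $[\xi]^{s-2}$ gives
\begin{equation}\label{M1}
M_\delta\phi_h(s)=G_\delta(s-\mu_1)\,\mathcal J,\qquad
\mathcal J=\int_{\R^3}I(uh)[x]^{s-\mu_2-1}e(xy-z)\dd u.
\end{equation}
In \eqref{sub2} we replace $h$ by $u(0,r,0)h$ and use $u(x,y,z)u(0,r,0)=u(x,y+r,z+xr)$. Integrating against $[\eta]^{-s-1}$ gives
\[
\int_\R W\big(w_2(\eta)u(0,r,0)h\big)[\eta]^{-s-1}\dd\eta
=G_\delta(1-s+\mu_3)\int_{\R^3}I(uh)[y-r]^{\mu_2-s}e(xr-z)\dd u.
\]
Finally we integrate over $r$. The double integral on the left converges absolutely by \eqref{dom}. On the right we have
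\[
\lim_{T\to\infty}\int_{-T}^T[y-r]^{\mu_2-s}e(xr)\dd r=(-1)^\delta G_\delta(1-s+\mu_2)[x]^{s-\mu_2-1}e(xy).
\]
Therefore
\begin{equation}\label{M2}
M_\delta\psi_h(1-s)=(-1)^\delta G_\delta(1-s+\mu_2)G_\delta(1-s+\mu_3)\,\mathcal J.
\end{equation}
Since $(-1)^\delta=G_\delta(1-s+\mu_1)G_\delta(s-\mu_1)$, the identity \eqref{pair} follows from \eqref{M1} and \eqref{M2}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

\subsection{Step 1: Two series}

Let $P_1$ and $P_2$ be the subgroups of $\GL_3(\Z)$ of matrices with last row $(0,0,\pm1)$ and first column $(\pm1,0,0)^\top$, respectively. Their intersection $P_0$ consists of the upper triangular matrices. Define
\[
\Theta(g)=\sum_{m,n\neq0}\frac{B(m,n)}{|mn|}W(t(n,m)g),\qquad
F_j(g)=\sum_{\gamma\in P_0\backslash P_j}\Theta(\gamma g)\quad(j=1,2).
\]
We have
\begin{equation}\label{char}
W(t(n,m)ug)=e(nx+my)W(t(n,m)g),
\end{equation}
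and diagonal matrices with entries $\pm1$ permute the terms of $\Theta$. So $\Theta$ is left $P_0$-invariant and $F_j$ is left $P_j$-invariant. The non-trivial cosets are represented by matrices of determinant $1$ of the form
\[
\gamma_1=\begin{pmatrix}\bar d&*&0\\q&d&0\\0&0&1\end{pmatrix}\in P_1,\qquad
\gamma_2=\begin{pmatrix}1&0&0\\0&\bar b&*\\0&-c&b\end{pmatrix}\in P_2,
\]
one for each coprime pair $(q,d)$ with $q\geq1$ and one for each coprime pair $(c,b)$ with $c\geq1$.

To check convergence, let $g=u(x,y,z)t(\xi,\eta)$ with $\xi,\eta>0$. Then $\gamma_1g\in Nt(\xi/R^2,\eta R)K$ with $R=|q(x+i\xi)+d|$, and Lemma \ref{lemW}b) gives
\[
W(t(n,m)\gamma_1g)\ll\big(|n\xi R^{-2}|\cdot|m\eta R|^3\big)^{-A}=|nm^3\xi\eta^3R|^{-A}.
\]
This includes the trivial coset, with $R=1$. So the series for $F_1$ converges absolutely and locally uniformly, as do its derivatives, and $F_1$ is bounded for $\xi,\eta\geq1/2$. The same argument applies to $F_2$ with $\xi$ and $\eta$ interchanged, since $\gamma_2g\in Nt(\xi R,\eta/R^2)K$ with $R=|c(y+i\eta)-b|$.

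Fix $g$. The functions $F_j(u(0,y,z)g)$ are continuous and $1$-periodic in $y$ and $z$. To prove $F_1=F_2$ it is therefore enough to compare the coefficients
\[
C_j(k,\ell)=\int_0^1\!\!\int_0^1F_j(u(0,y,z)g)e(-kz-\ell y)\dd z\dd y.
\]
Conjugation by $\diag(1,1,-1)\in P_0$ changes the signs of $y$ and $z$. As $g$ is arbitrary, we may assume $k\geq0$. By \eqref{char},
\begin{align}
W\big(t(n,m)\gamma_1u(0,y,z)g\big)&=e(mqz+mdy)\,W(t(n,m)\gamma_1g),\label{freq1}\\
W\big(t(n_0,n)\gamma_2u(0,y,z)g\big)&=e(n_0cz)\,W\big(t(n_0,n)\gamma_2u(0,y,0)g\big).\label{freq2}
\end{align}
In particular only the trivial cosets survive an integration over $z$:
\begin{equation}\label{zero}
\int_0^1F_j(u(0,0,z)g)\dd z=\Theta(g)\qquad(j=1,2).
\end{equation}
This settles the case $k=0$.

\subsection{Step 2: The non-zero frequencies}

Let $k\geq1$. There is a unique way to write $k=mq$ and $\ell=md$ with $m,q\geq1$ and $(d,q)=1$. Put
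\[
\kappa=u(\ell,0,0)\diag(k,1,1),\qquad h=\kappa g.
\]
By \eqref{freq1}, only this $m$ and the coset belonging to $(q,d)$ contribute to $C_1(k,\ell)$. From the identity
\[
m\,t(n,m)\gamma_1=u(n\bar d/q,0,0)\,w_1(mn/q)\,\kappa
\]
we obtain
\begin{equation}\label{C1}
C_1(k,\ell)=\sum_{n\neq0}\frac{B(m,n)}{m|n|}e\Big(\frac{n\bar d}q\Big)\phi_h\Big(\frac{mn}q\Big).
\end{equation}

By \eqref{freq2}, only the terms with $n_0c=k$ contribute to $C_2(k,\ell)$. For these we have, with $\eta=n/c^2$ and $r=y-b/c$,
\begin{align*}
c\,t(n_0,n)\gamma_2u(0,y,0)&=u(0,-n\bar b/c,0)\,w_2(\eta)u(0,r,0)\diag(k,1,1)\\
&=u(0,-n\bar b/c,0)\,u(\ell r,0,\ell\eta)\,w_2(\eta)u(0,r,0)\,\kappa.
\end{align*}
Hence
\[
W\big(t(n_0,n)\gamma_2u(0,y,0)g\big)e(-\ell y)
=e\Big(-\frac{\ell b+n\bar b}c\Big)W\Big(w_2\Big(\frac n{c^2}\Big)u\Big(0,y-\frac bc,0\Big)h\Big).
\]
As $y$ runs through $[0,1)$ and $b$ through a residue class modulo $c$, the variable $y-b/c$ covers $\R$ exactly once. This produces $\psi_h(n/c^2)$. The sum over the primitive classes gives $S(-\ell,-n;c)=S(md,n;c)$, so that
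\begin{equation}\label{C2}
C_2(k,\ell)=\sum_{\substack{n_0,c\geq1\\ n_0c=mq}}\sum_{n\neq0}\frac{B(n,n_0)}{n_0|n|}S(md,n;c)\,\psi_h\Big(\frac n{c^2}\Big).
\end{equation}
The expressions \eqref{C1} and \eqref{C2} are the two sides of \eqref{voronoi2}. They are equal by Lemmas \ref{lemV} and \ref{lemL}.

\subsection{Endgame}

We have shown $F_1=F_2=:F$. The groups $P_1$ and $P_2$ generate $\GL_3(\Z)$, since together they contain the adjacent transpositions, the sign changes and an elementary matrix. So $F$ is a smooth function on $\GL_3(\Z)\backslash\GL_3(\R)/K$. It is bounded, because the region $\xi,\eta\geq1/2$ contains a fundamental domain. Term by term, it is an eigenfunction of the invariant differential operators with Langlands parameter $-\mu$. Finally, \eqref{zero} and \eqref{char} give
\[
\int_0^1F(u(x,y,z)g)\dd z=\sum_{m,n\neq0}\frac{B(m,n)}{|mn|}W(t(n,m)g)\,e(nx+my).
\]
The right side has mean zero in $x$ and in $y$, so $F$ is cuspidal. The same formula gives \eqref{coeff}. \qed

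\section{Proof of Theorem \ref{thm1}}\label{sec4}

By assumption, $B(p^k,p^\ell)$ is the value at $\diag(\alpha_p,\beta_p,\gamma_p)$ of the character of the irreducible representation of $\mathrm{SU}(3)$ with highest weight $(k+\ell,k,0)$. This representation has dimension $\frac12(k+1)(\ell+1)(k+\ell+2)\leq(k+1)^2(\ell+1)^2$, and its dual has highest weight $(k+\ell,\ell,0)$. By multiplicativity we get $|B(m,n)|\leq(mn)^2$ and $B(n,m)=\overline{B(m,n)}$. So Theorem \ref{thm2} applies. \qed

\section{Postludium: the asymptotic formula}\label{sec5}

Nothing above depends on this section. We combine Theorem \ref{thm1} with Rankin--Selberg theory to obtain \cite[Theorem 1.2]{BL}, without the assumption made there that $m$ is squarefree. Let $\pi$ run through the Hecke--Maa{\ss} cusp forms for $\SL_3(\Z)$, with parameters $\mu_\pi$ and coefficients normalized by $A_\pi(1,1)=1$.

\begin{cor}
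Let $B$ be as in Theorem \ref{thm1}. There is a constant $C>0$ such that for $m\in\N$, $V\in C_c^\infty(\R^+)$, $X\geq1$ and every Weyl group invariant function $h$ that decays rapidly in vertical strips,
\[
\sum_\pi\frac{h(\mu_\pi)\overline{A_\pi(1,m)}}{L(1,\mathrm{Ad},\pi)}\sum_nB(1,n)A_\pi(1,n)V\Big(\frac nX\Big)
=C\,B(1,m)\tilde V(1)h(\mu)X+O_{B,m,h,V}(X^{19/20}).
\]
\end{cor}

\begin{proof}
The action of the Hecke operators on Fourier coefficients \cite[Section 6.4]{Go} and the Hecke relations for $B$ show that our form $F$ is a Hecke eigenform. Its dual $\tilde F$ has parameter $\mu$ and coefficients $\overline{B(m,n)}$. We use the following known results.
\begin{itemize}
\item The function $L(s,F\times\pi)$ is holomorphic in $\Re s>0$, except for a simple pole at $s=1$ with residue $L(1,\mathrm{Ad},\pi)$ when $\pi=\tilde F$ \cite[Appendice]{MW}. Away from the pole it is polynomially bounded in $s$ and $\mu_\pi$, by convexity.
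\item We have $L(1,\mathrm{Ad},\pi)^{-1}\ll(1+\|\mu_\pi\|)^{O(1)}$ \cite{Br}, and the number of $\pi$ with $\|\mu_\pi\|\leq T$ grows polynomially in $T$ \cite{Mi}.
\item The Satake parameters of $\pi$ at $p$ have modulus at most $p^{2/5}$ \cite{LRS}.
\end{itemize}
Write $\sum_nB(1,n)A_\pi(1,n)n^{-s}=L(s,F\times\pi)H_\pi(s)$. The Euler factor of $H_\pi$ at $p$ is a power series in $p^{-s}$ with constant term $1$, no linear term and $k$-th coefficient $O(k^4p^{2k/5})$. So the product converges absolutely in $\Re s>9/10$, and it is bounded in $\Re s\geq19/20$ uniformly in $\pi$. For $\pi=\tilde F$ every factor is positive at $s=1$, hence $C:=H_{\tilde F}(1)>0$. Now apply Mellin inversion to the $n$-sum and move the contour to $\Re s=19/20$. The pole for $\pi=\tilde F$ gives the main term. The remaining integrals sum to $O(X^{19/20})$ by the decay of $h$.
\end{proof}

\end{document}
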